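\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{col}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newenvironment{inproof}{{\it Proof.}}{\hfill$\blacksquare$\medskip}
\newcommand{\pn}{\operatorname{pn}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}

\title{Book embeddings for complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{book embedding} of a graph $G$ places its vertices on a circle and splits its edges into pages, each consisting of pairwise non-crossing chords. The least possible number of pages is denoted by $\pn(G)$. The classical bounds for $\pn(K_{n,n})$ are $n/2-O(1)$ (1979) and $2n/3+1$ (1997). We show that neither is asymptotically sharp: for an absolute constant $\delta>0$ and all large $n$,
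\[
(1/2+\delta)n\leq \pn(K_{n,n})\leq (2-\sqrt2+o(1))n.
\]
We also prove that $\pn(K_{m,n})\leq m+n-\sqrt{m^2+n^2}+o(m+n)$. The exact asymptotic constant remains open.
\end{abstract}

\section{Introduction}

\subsection{Book embeddings}

Suppose that some terminals are to be mounted around a circular board and prescribed pairs of them joined by straight wires. Wires which cross must lie in different layers. We are free to choose the order of the terminals, and we would like to use few layers. Problems of this kind arise in circuit layout and in sorting with parallel stacks (see Chung, Leighton and Rosenberg \cite{CLR}).

Formally, we arrange the vertices of a graph $G$ on a circle and regard pairs of vertices as \emph{chords}. Two chords \emph{cross} if their four ends are distinct and alternate along the circle. A \emph{page} is a set of pairwise non-crossing edges, and a \emph{book embedding} is an arrangement together with a partition of $E(G)$ into pages. The \emph{pagenumber} $\pn(G)$, also called the book thickness or stack number, is the least number of pages in a book embedding of $G$.

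If $G$ has $N\geq4$ vertices, then they span a convex $N$-gon, and a page contains at most $N-3$ of its diagonals. Hence
\begin{equation}\label{count}
\pn(G)\geq\frac{|E(G)|-N}{N-3}.
\end{equation}
This bound appears in the paper of Bernhart and Kainen \cite{BK}, who also showed that it gives the right value $\lceil N/2\rceil$ for $K_N$.

\subsection{Book embeddings of complete bipartite graphs}

For a complete graph the order of the vertices is irrelevant. For $K_{m,n}$ it matters, and the problem of finding $\pn(K_{m,n})$, which goes back to \cite{BK}, has proved much harder. In the balanced case (\ref{count}) gives $\pn(K_{n,n})\geq n/2-O(1)$. Muder, Weaver and West \cite{MWW} embedded $K_{n,n}$ in $\lceil 3n/4\rceil$ pages and conjectured that their construction is optimal. Enomoto, Nakamigawa and Ota \cite{ENO} refuted this by proving that $\pn(K_{n,n})\leq\lfloor 2n/3\rfloor+1$. As far as we know, neither of the constants $1/2$ and $2/3$ has been improved since, and it has been open whether one of them is the truth (see de Klerk, Pasechnik and Salazar \cite{KPS} for related work).

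\subsection{Our contributions}

We prove that the truth lies strictly between these two constants. Our first result concerns all complete bipartite graphs (see the end of Section \ref{sec:upper} for the proof).

\begin{theorem}\label{thm:upper}
Let $m,n$ be positive integers and $N=m+n$. Then, as $N\to\infty$,
\[
\pn(K_{m,n})\leq m+n-\sqrt{m^2+n^2}+O\left(\frac{N\log\log N}{\log N}\right).
\]
In particular, $\pn(K_{n,n})\leq(2-\sqrt2+o(1))n$, where $2-\sqrt2\approx0.586$.
\end{theorem}

The second result, proved in Section \ref{sec:lower}, shows that (\ref{count}) is not asymptotically tight for $K_{n,n}$.

\begin{theorem}\label{thm:lower}
There is $\delta>0$ such that $\pn(K_{n,n})\geq(1/2+\delta)n$ for all sufficiently large $n$.
\end{theorem}

The constant $\delta$ given by the proof is very small, so we do not determine the asymptotic value of $\pn(K_{n,n})$.

Our encoding of arrangements comes from the work of D\k{e}bski, Lonc and Rz\k{a}\.{z}ewski \cite{DLR} on $k$-radius sequences for $K_{m,n}$. They replace a sequence of vertices by the binary sequence recording the classes of its terms. Pairs of equal terms measure the waste, and the asymptotic constant is governed by the least mean weight of a cycle in a de Bruijn graph. We make the same replacement. The upper bound comes from the least mean weight of a cycle in a digraph of chords, and the lower bound from showing that much waste is unavoidable. To pass from mean weights to an actual construction, \cite{DLR} uses a hypergraph covering theorem. We use a potential function, as in Minty's characterization of the chromatic number \cite{Mi}.

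\subsection{Related problems}

Pairwise crossing edges between two parts of the circle correspond to a common subsequence of one binary word and the complement of another. This links our problem to codes correcting deletions. Bukh, Guruswami and H{\aa}stad \cite{BGH} constructed binary codes of positive rate correcting any fraction of deletions below $\sqrt2-1$, using long runs polluted by the opposite symbol on nested scales. For $m=n$ the sequence in Section \ref{sec:upper} is essentially a concatenation of their words, and Proposition \ref{prop:span} is a version of their estimate. We adapt it to unequal densities. The constant $2-\sqrt2$ also occurs in the work of Cs\'oka, Bl\'azsik, Bodor and Lenger \cite{CBBL} on necklace folding and on Erd\H{o}s's problem about non-crossing alternating paths.

Theorem \ref{thm:lower} has analogues in both settings. Guruswami, He and Li \cite{GHL} beat the trivial bound for deletion codes by a constant factor, and Mulzer and Valtr \cite{MV} did so for alternating paths. Like them, we examine the scales on which a binary sequence is unbalanced, but we do not use their results.

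Since $m^2+n^2\geq N^2/2$, our theorems also bound the largest pagenumber of a bipartite graph.

\begin{col}
Every bipartite graph on $N$ vertices has pagenumber at most $(1-1/\sqrt2+o(1))N$. For some $\delta'>0$ and all large $N$, there is one with pagenumber at least $(1/4+\delta')N$.
\end{col}

\section{Embeddings with few pages for complete bipartite graphs}\label{sec:upper}

We label the vertices $0,1,\ldots,N-1$ clockwise and read labels modulo $N$. Following \cite{DLR}, we describe an arrangement of a complete bipartite graph by its \emph{characteristic sequence} $c$, where $c(i)\in\{0,1\}$ is the class of the vertex $i$. We call $c(i)$ the \emph{colour} of $i$. The edges are the chords with ends of different colours. The \emph{length} of a chord is the cyclic distance between its ends, and an \emph{interval} is a set of consecutive vertices.

Every chord can be represented by a pair of integers $(i,j)$ with $i<j<i+N$. Its other representations are obtained by iterating the map $(i,j)\mapsto(j,i+N)$ or its inverse. Each application of this map increases $i+j$ by $N$.

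For an integer $1\leq d\leq N/2$ we define a weighted digraph $D_d(c)$, whose vertices are the edges of length at least $d$. Suppose that two such edges $e,f$ cross and that $(i,j)$ represents $e$. Then $f$ has a unique representation $(i',j')$ with
\begin{equation}\label{cross}
i<i'<j<j'<i+N.
\end{equation}
We put an arc from $e$ to $f$ of weight $w(e,f)=(i'-i)+(j'-j)$. The weight does not depend on the representation of $e$, and $w(e,f)+w(f,e)=N$.

Let $a_d(c)$ be the least mean weight of an arc in a directed cycle of $D_d(c)$. If there are no cycles, we put $a_d(c)=N$.

\begin{prop}\label{prop:pot}
The arrangement with characteristic sequence $c$ has a book embedding with at most $\lceil N/a_d(c)\rceil+2d$ pages.
\end{prop}

\begin{proof}
Let $P=\lceil N/a_d(c)\rceil$, and define the \emph{gain} of an arc $(e,f)$ to be $1-Pw(e,f)/N$. No cycle has positive total gain. Every closed walk splits into cycles, so the same is true of closed walks. We may therefore define $\varphi(e)$ as the largest total gain of a walk ending at $e$. For every arc,
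\begin{equation}\label{pot}
\varphi(f)\geq\varphi(e)+1-Pw(e,f)/N.
\end{equation}

For a representation $(i,j)$ of $e$ put $H(i,j)=\varphi(e)+P(i+j)/N$. A change of representation changes $H$ by a multiple of $P$. We assign $e$ to the page numbered $\lfloor H(i,j)\rfloor \bmod P$.

Let $e$ and $f$ cross, with representations satisfying (\ref{cross}). Applying (\ref{pot}) to the arcs $(e,f)$ and $(f,e)$, we get
\[
1\leq H(i',j')-H(i,j)\leq P-1.
\]
The integer parts of these two values then also differ by at least $1$ and at most $P-1$. Thus $e$ and $f$ are on different pages.

It remains to place the edges $(i,j)$ with $0<j-i<d$. Split the circle into intervals with between $d$ and $2d$ vertices each, and assign such an edge to a new page numbered by the position of $i$ in its interval. Two of these edges can cross only if their initial vertices are distinct and at distance less than $d$. Such vertices have different positions, so $2d$ new pages suffice.
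\end{proof}

We now construct a sequence for which $a_d(c)$ is large. Put
\[
p_0=\frac mN,\qquad p_1=\frac nN,\qquad \alpha=1-\sqrt{p_0^2+p_1^2},\qquad \lambda_\sigma=\frac{\alpha}{2p_\sigma}\quad(\sigma=0,1).
\]
Then $0<\alpha\leq\min(p_0,p_1)$, so $\lambda_\sigma\leq1/2$. Moreover $\alpha^2-2\alpha+2p_0p_1=0$, which is equivalent to
\begin{equation}\label{ident}
1-\frac{\lambda_\sigma}{1-\lambda_\sigma}=\frac{\alpha}{p_{1-\sigma}}.
\end{equation}

Let $R$ be the largest integer with $R^{2R+2}\leq N$, so that $R=\Theta(\log N/\log\log N)$. Split $\{0,\ldots,N-1\}$ into intervals $B_1,\ldots,B_R$, called \emph{blocks}, each of size $\lfloor N/R\rfloor$ or $\lceil N/R\rceil$. With the block $B_a$ we associate two periods, $\ell_a=R^a$ and $L_a=R^{2R+1-a}$. They are nested:
\[
R=\ell_1<\ell_2<\dots<\ell_R<L_R<\dots<L_2<L_1\leq N/R^2,
\]
and consecutive periods in this list have ratio $R$.

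Let $t\in B_a$, and write $\{x\}$ for the fractional part of $x$. The \emph{background} of $t$ is $0$ if $\{t/L_a\}<p_0$, and $1$ otherwise. A vertex $t$ with background $\sigma$ is \emph{dirty} if $\{t/\ell_a\}<\lambda_\sigma$. We put $c(t)=1-\sigma$ if $t$ is dirty, and $c(t)=\sigma$ otherwise.

A \emph{stretch} is a maximal subinterval of a block with constant background, and a \emph{run} is a maximal subinterval of a block with constant colour. Every interval $X\subseteq B_a$ with $x$ vertices has the following properties. Here and in the rest of this section the implied constants are absolute.
\begin{itemize}
\item[(A)] $X$ meets $O(x/L_a+1)$ stretches and $O(x/\ell_a+1)$ runs.
\item[(B)] If $X$ lies in a stretch with background $\sigma$, then it has $\lambda_\sigma x+O(x/R+\ell_a)$ dirty vertices.
\item[(C)] $X$ has $\alpha x+O(x/R+L_a)$ dirty vertices, and $p_\sigma x+O(x/R+L_a)$ vertices of colour $\sigma$.
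\end{itemize}
Property (A) is immediate. For (B), note that each full period of length $\ell_a\geq R$ contains $\lambda_\sigma\ell_a+O(1)$ dirty vertices. For (C), note that $X$ has $p_\sigma x+O(x/R+L_a)$ vertices with background $\sigma$. Then sum (B) over the stretches and use $p_0\lambda_0=p_1\lambda_1=\alpha/2$.

\begin{prop}\label{prop:span}
Let $a\neq b$. Suppose that $i_1<\dots<i_t$ lie in $B_a$, that $j_1<\dots<j_t$ lie in $B_b$, and that $c(i_s)\neq c(j_s)$ for all $s$. Put $x=i_t-i_1+1$ and $y=j_t-j_1+1$. Then
\[
t\leq\alpha(x+y)+O\left(\frac{x+y}{R}+\frac{N}{R^2}\right).
\]
\end{prop}

\begin{proof}
By symmetry we may assume that $a<b$. Split the indices $s$ into maximal consecutive \emph{groups} in which $i_s$ stays in one stretch and $j_s$ stays in one run. By (A) there are $O(x/L_a+y/\ell_b+1)$ groups.

Consider a group of size $k$ whose stretch has background $\sigma$. Let $X$ and $Y$ be the smallest subintervals of $B_a$ and $B_b$ containing its vertices $i_s$ and $j_s$, respectively. Let $u(X)$ be the number of dirty vertices in $X$, and let $v(Y)$ be the number of vertices of colour $1-\sigma$ in $Y$. We claim that
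\begin{equation}\label{group}
k\leq u(X)+\frac{\alpha}{p_{1-\sigma}}\,v(Y)+O(|X|/R+\ell_a).
\end{equation}
If the run has colour $\sigma$, then all the vertices $i_s$ of the group are dirty, so $k\leq u(X)$. Otherwise none of them is dirty, so $k\leq|X|-u(X)$, and also $k\leq|Y|=v(Y)$. Let $\mu=\lambda_\sigma/(1-\lambda_\sigma)\in[0,1]$. Then
\[
k\leq\mu(|X|-u(X))+(1-\mu)v(Y).
\]
By (B) the first summand is $u(X)+O(|X|/R+\ell_a)$, so (\ref{group}) follows from (\ref{ident}).

We sum (\ref{group}) over all groups. The intervals $X$ are pairwise disjoint, so by (C) the first terms add up to at most $\alpha x+O(x/R+L_a)$. The error terms add up to
\[
O\big(x/R+\ell_a(x/L_a+y/\ell_b+1)\big)=O\big((x+y)/R+\ell_a\big).
\]

To estimate the middle terms, fix a stretch $S$ of $B_a$. Let $Y_S$ be the smallest subinterval of $B_b$ containing the sets $Y$ of all groups belonging to $S$. By (C), and since $\alpha\leq p_{1-\sigma}$, these groups contribute at most $\alpha|Y_S|+O(|Y_S|/R+L_b)$. The intervals $Y_S$ are pairwise disjoint and there are $O(x/L_a+1)$ of them. Since $L_b\leq L_a/R$, the middle terms add up to at most $\alpha y+O((x+y)/R+L_b)$.

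All periods are at most $N/R^2$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $c$ be the sequence defined above and let $d=\lceil N/R\rceil$. The ends of an edge of length at least $d$ lie in different blocks.

Consider a cycle of $D_d(c)$ with $t$ arcs and total weight $w$. Following it by means of (\ref{cross}), we obtain representations $(i_0,j_0),\ldots,(i_t,j_t)$ in which both coordinates strictly increase, and
\[
(i_t-i_0)+(j_t-j_0)=w.
\]
The first and the last pair represent the same edge, so $w$ is a positive multiple of $N$.

Cut the sequence $(i_1,j_1),\ldots,(i_t,j_t)$ whenever one of the coordinates passes the end of a block. This gives $O(wR/N)$ parts. After reduction modulo $N$, each part satisfies the assumptions of Proposition \ref{prop:span}, and the corresponding values $x+y$ add up to at most $w$. Hence
\[
t\leq\alpha w+O\left(\frac wR+\frac{wR}{N}\cdot\frac{N}{R^2}\right)=\big(\alpha+O(1/R)\big)w.
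\]
Thus $N/a_d(c)\leq\alpha N+O(N/R)$. By Proposition \ref{prop:pot}, the complete bipartite graph described by $c$ has an embedding with $\alpha N+O(N/R)$ pages.

By (C), its classes have $m+O(N/R)$ and $n+O(N/R)$ vertices. So we obtain $K_{m,n}$ from it by deleting and inserting $O(N/R)$ vertices. The edges at each inserted vertex fit on one extra page. Since $\alpha N=m+n-\sqrt{m^2+n^2}$, the theorem follows.
\end{proof}

\section{A lower bound in the balanced case}\label{sec:lower}

The idea is to find an interval $I$ which is almost monochromatic, while most of the circle is mixed on the scale of $|I|$. If few chords are wasted, then a typical page joins $I$ to only one short piece of the circle. This forces almost one page for every vertex of the opposite colour.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose the theorem is false. Then for infinitely many $n$ the graph $K_{n,n}$ has an embedding with $P\leq(1/2+o(1))n$ pages. All asymptotic notation below refers to this sequence of values of $n$. Put
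\[
N=2n,\qquad \eta=1/50,\qquad \varepsilon=\eta^4/12.
\]

Extend every page to a triangulation of the $N$-gon. We regard the $P$ triangulations as distinct objects even if some of them coincide. An \emph{occurrence} is a pair $(T,e)$, where $e$ is a diagonal of the triangulation $T$. It is \emph{essential} if $e$ is an edge of the page extended by $T$, and \emph{redundant} otherwise. The number of redundant occurrences is at most
\begin{equation}\label{redundant}
P(N-3)-(n^2-N)\leq o(N^2).
\end{equation}

For an interval $A$, let $\disc(A)$ be the absolute difference between its numbers of zeros and ones. We call $A$ \emph{pure} if one of the colours occurs on at most $\eta|A|$ of its vertices.

\begin{clm}\label{clm:short}
The largest pure interval has $o(N)$ vertices.
\end{clm}

\begin{inproof}
For $2\leq k\leq N/2$, a triangulation has at most $N-2k+1$ diagonals of length at least $k$. This is clear if there is at most one. Otherwise, these diagonals cut the polygon into regions forming a tree. Two leaves of this tree each contain at least $k-1$ vertices incident with none of these diagonals. Removing those vertices leaves a polygon with at most $N-2k+2$ vertices, in which two of our diagonals are sides and the others are diagonals. This gives the bound.

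Give a chord of length $k$ the weight $k(N-k)$. As $k(N-k)-(k-1)(N-k+1)=N-2k+1$, the total weight of a page is at most
\[
\sum_{k=1}^{N/2}(N-2k+1)^2+O(N^2)=\frac{N^3}{6}+O(N^2).
\]
So the total weight $W$ of the edges of $K_{n,n}$ is at most $N^4/24+o(N^4)$.

On the other hand, a chord of length $k$ has exactly one end in $2k(N-k)$ of the proper non-empty intervals. If an interval $A$ has $z$ zeros and $z'$ ones, then the number of edges with exactly one end in $A$ is
\[
z(n-z')+z'(n-z)=\tfrac12|A|(N-|A|)+\tfrac12\disc(A)^2.
\]
Summing over all proper non-empty intervals, we obtain
\[
W=\frac{N^4-N^2}{24}+\frac14\sum_A\disc(A)^2.
\]
Hence $\sum_A\disc(A)^2=o(N^4)$.

Suppose that $\disc(A)\geq\gamma N$ for some $A$ and a constant $\gamma>0$. Removing fewer than $\gamma N/4$ vertices from each end of $A$ gives at least $(\gamma N/4)^2$ intervals with discrepancy at least $\gamma N/2$, a contradiction. Thus $\max_A\disc(A)=o(N)$. Finally, a pure interval satisfies $\disc(A)\geq(1-2\eta)|A|$.
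\end{inproof}

The vertices of a triangle divide the circle into three \emph{gaps}. A gap is \emph{long} if the distance between its ends, measured along the gap, is at least $\varepsilon N$. A triangle is \emph{big} if it has three long gaps, and \emph{thin} if it has exactly two. A thin triangle \emph{hides} the vertices strictly inside its short gap, and its \emph{apex} is the common end of its long gaps.

\begin{clm}\label{clm:tri}
Every triangulation has at most $1/\varepsilon$ big triangles. The number of triples $(T,\Delta,y)$ in which $\Delta$ is a thin triangle of $T$ hiding $y$ is at most $\varepsilon N^2+o(N^2)$.
\end{clm}

\begin{inproof}
Suppose that $T$ has $b\geq1$ big triangles. Together with the remaining regions of the polygon they form a tree, in which each big triangle has degree $3$. This tree has at least $b+2$ leaves, and each leaf is bounded by a chord and a long gap. These gaps do not overlap, so $b\leq1/\varepsilon$.

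The short gaps of two distinct thin triangles of $T$ do not overlap either. Indeed, they cannot coincide, so otherwise one would be properly contained in the other. The triangle with the smaller short gap would then have all its vertices in the larger one, and so would have two short gaps.

A short gap with $h$ vertices strictly inside spans $h$ diagonals of $T$, counting the one joining its ends, and all of them are shorter than $\varepsilon N$. So the number of triples is at most the number of occurrences of chords shorter than $\varepsilon N$. At most $\varepsilon N^2$ of these occurrences are essential, and (\ref{redundant}) bounds the rest.
\end{inproof}

We now choose the scale. Let $L$ be the largest integer such that the pure intervals with at least $L$ vertices cover at least $\eta N$ vertices. It exists because single vertices are pure. If $U$ is the union of the pure intervals with more than $L$ vertices, then $|U|<\eta N$.

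Select pairwise disjoint pure intervals with at least $L$ vertices greedily, the longest first, and denote the resulting family by $\mathcal I$. Every pure interval with at least $L$ vertices meets a selected one which is at least as long. Therefore $\sum_{I\in\mathcal I}|I|\geq\eta N/3$.

For $I\in\mathcal I$ and a vertex $y$, let $r_I(y)$ be the sum of two numbers:
\begin{itemize}
\item the number of redundant occurrences of chords joining $y$ to $I$;
\item the number of pairs $(T,\Delta)$ in which $\Delta$ is a thin triangle of $T$ that hides $y$ and has its apex in $I$.
\end{itemize}
Let $b_I$ be the number of pairs $(T,\Delta)$ in which $\Delta$ is a big triangle of $T$ with a vertex in $I$.

By Claims \ref{clm:short} and \ref{clm:tri}, $\sum_I|I|b_I\leq o(N)\cdot3P/\varepsilon=o(N^2)$. Using (\ref{redundant}) and Claim \ref{clm:tri} again, for large $N$ we get
\[
\sum_{I\in\mathcal I}\Big(\sum_y r_I(y)+|I|b_I\Big)\leq2\varepsilon N^2.
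\]
So we can fix $I\in\mathcal I$ with
\begin{equation}\label{goodI}
\sum_y r_I(y)+|I|b_I\leq\frac{6\varepsilon}{\eta}N|I|=\frac{\eta^3}{2}N|I|.
\end{equation}
In particular $b_I\leq\eta N$. Exchanging the colours if necessary, we assume that $I$ contains at most $\eta|I|$ ones.

Let $F$ be the interval of vertices at distance at least $\varepsilon N$ from every vertex of $I$, ordered clockwise. By Claim \ref{clm:short}, for large $N$ it misses at most $\eta N$ vertices. A vertex $y\in F$ of colour $0$ is \emph{cheap} if $r_I(y)\leq\eta|I|$, and \emph{costly} otherwise. By (\ref{goodI}) there are at most $\eta^2N/2$ costly vertices.

\begin{clm}\label{clm:cuts}
There is a set $Y$ of at most $2N/|I|+2$ cheap vertices with the following property. Call the maximal intervals of $F\setminus Y$ \emph{pieces}. Then the pieces with at most $|I|$ vertices contain at least $n-3\eta N$ ones in total.
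\end{clm}

\begin{inproof}
A \emph{window} is a subinterval of $F$ with $|I|+1$ vertices, and it is \emph{blocked} if it has no cheap vertex. A pure window lies in $U$, because $|I|+1>L$. In a blocked window which is not pure, more than an $\eta$ fraction of the vertices are costly. Among windows of this second kind, a minimal subfamily with the same union covers each vertex at most twice. Their union therefore has at most $2(\eta^2N/2)/\eta=\eta N$ vertices. Altogether, the blocked windows cover at most $2\eta N$ vertices.

Let $Y$ be a minimal set of cheap vertices meeting every window which is not blocked. If $y_1<y_2<y_3$ belong to $Y$, then $y_3-y_1>|I|$, since otherwise $y_2$ could be omitted. Hence $|Y|\leq2N/|I|+2$.

A piece with more than $|I|$ vertices is a union of windows disjoint from $Y$, and these are blocked. As $Y$ contains no ones and $F$ misses at most $\eta N$ vertices, the claim follows.
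\end{inproof}

We say that a triangulation \emph{visits} a piece $J$ if it contains a chord from $I$ to $J$. Let $Q$ be the number of pairs $(T,J)$ such that $T$ visits $J$. We estimate $Q$ from both sides.

Let $J$ be a piece with at most $|I|$ vertices, $k$ of which are ones. The interval $I$ has at least $(1-\eta)|I|\geq(1-\eta)k$ zeros. Matching zeros of $I$ with ones of $J$, both in clockwise order, gives at least $(1-\eta)k$ pairwise crossing edges, and these lie on distinct pages. By Claim \ref{clm:cuts},
\begin{equation}\label{Qlow}
Q\geq(1-\eta)(n-3\eta N).
\end{equation}

\begin{clm}\label{clm:up}
$Q\leq P+6\eta N$.
\end{clm}

\begin{inproof}
Suppose that $T$ visits exactly the pieces $J_1,\ldots,J_t$, listed in order. For $s<t$ choose $y_s\in Y$ between $J_s$ and $J_{s+1}$. We show that at least one of the following holds:
\begin{itemize}
\item[(i)] $T$ contains a chord from $I$ to $y_s$;
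\item[(ii)] $T$ has a triangle $ijj'$ with $i\in I$, $j,j'\in F$ and $j<y_s<j'$.
\end{itemize}

Assume that (i) fails. The chords of $T$ between $I$ and $F$ do not cross, so they are linearly ordered, and there are two consecutive ones $ij$ and $i'j'$ with $j<y_s<j'$. Together with the parts of $I$ and $F$ between their ends, they bound a polygon triangulated by $T$. The triangle of this polygon with side $ij$ has a second side joining $I$ to $F$. This side must be $i'j'$. Since $j\neq j'$, we have $i=i'$, and (ii) holds.

By the definition of $F$, the triangle in (ii) is either big, or thin with apex $i$ and hiding $y_s$. One triangle cannot satisfy (ii) for two indices $s<s'$, because a chord from $I$ to $J_{s+1}$ would then cross $jj'$.

We now sum the numbers $t-1$ over all triangulations which visit some piece. Every $y\in Y$ has colour $0$, so at most $\eta|I|$ occurrences of chords from $I$ to $y$ are essential. Consequently, for large $N$,
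\[
Q-P\leq\sum_{y\in Y}\big(\eta|I|+r_I(y)\big)+b_I\leq2\eta|I||Y|+\eta N\leq5\eta N+4\eta|I|\leq6\eta N.
\]
\end{inproof}

Combining (\ref{Qlow}) with Claim \ref{clm:up}, we get
\[
P\geq(1-\eta)(n-3\eta N)-6\eta N\geq n-10\eta N=0.6\,n.
\]
This contradicts the assumption $P\leq(1/2+o(1))n$.
\end{proof}

\section{Concluding remarks and open problems}

Theorems \ref{thm:upper} and \ref{thm:lower} rule out both classical constants, but a gap remains. We expect the upper bound to be the correct one.

\begin{problem}
Is $\pn(K_{n,n})=(2-\sqrt2+o(1))n$?
\end{problem}

For $K_{m,n}$ the bound (\ref{count}) is asymptotically $mn/(m+n)$. This is smaller than the main term of Theorem \ref{thm:upper} for every fixed ratio $m/n$.

\begin{problem}
Is $\pn(K_{m,n})=m+n-\sqrt{m^2+n^2}+o(m+n)$ when $m/n$ is fixed?
\end{problem}

The sequence of Section \ref{sec:upper} uses a growing number of nested periods. Its error term therefore decreases slowly, and our estimate improves on \cite{ENO} only for very large $n$.

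\begin{problem}
What is the smallest $n$ for which $\pn(K_{n,n})<\lfloor2n/3\rfloor$? Can the error term in Theorem \ref{thm:upper} be reduced to $O(N^{1-\gamma})$ for some $\gamma>0$?
\end{problem}

\end{document}
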